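# The Resolution of the Arbitrary Trajectory Quantization Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arbitrary trajectory quantization method (ATQM) assigns to each quantum level $k_n^2$ of a polygonal billiard an eigenvalue $J_0(k_nt)$ of the direction-averaged classical propagator. This assignment has rested on semiclassical arguments with uncontrolled errors. We prove it, in the mean over levels $k_n\sim K$, for every polygon and for observation times $T=o(K^{1/3})$, with relative error $O(T^{3/2}K^{-1/2})$. We also obtain the leading correction, which depends only on the area and the sum of the diffracting angles. It gives the spectral lines a Lorentzian wing and shows that the exponent $1/3$ is optimal in every non-integrable rational polygon.

## I. Introduction

Classical trajectories enter semiclassical quantization either through sums over closed orbits [1] or through signals in time whose power spectra peak at the quantum levels. In both cases the resolution is set by the length of the trajectories that can be trusted.

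The ATQM of Biswas [2,3] is a method of the second kind. Trajectories are launched in all directions, and their returns are counted with signs. In [3] it was argued that a smoothed kernel accounts for closed almost-periodic orbits, so that the classical eigenvalues in a polygon take the form $e^{ik_nt\sin\varphi}$. The argument matches two approximate trace formulae and leaves out diffraction. Later papers extended the correspondence to eigenfunctions and tested it numerically [4]. None of them bounds the error or says how long the trajectories may be.

Some guidance is available from other problems. Heuristic arguments give semiclassical propagation in chaotic systems an algebraic break time, of order $\hbar^{-1/3}$ in the smooth case [5]. In polygons, the dominant diffraction is known to come from the Fresnel zones of shadow boundaries [6], and we borrow this picture. On the rigorous side, Faure has related spherical means to wave groups for Anosov geodesic flows [7], a class that excludes polygons. Restrictions of eigenfunctions to fixed geodesics of smooth manifolds have been studied in [8], including at frequencies close to the eigenvalue.

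Our results may be summarized by the formula

$$
(\psi_n,\mathcal L^t\psi_n)\simeq J_0(k_nt)-\frac{\Theta}{8\pi A}\,\frac{|t|\cos k_nt}{k_n}. \tag{1}
$$

Here $\mathcal L^t$ is the propagator of the ATQM, $A$ is the area, and $\Theta$ is the sum of the interior angles that are not of the form $\pi/m$ with $m$ an integer. Equation (1) is to be read after filtering near the frequency $k_n$ and averaging over levels. The second term becomes comparable to the first at $t\sim k^{1/3}$. The proofs use no periodic orbits.

Section II recalls the method and fixes the notation. The error bound is proved in Section III and the correction is derived in Section IV. Section V discusses the consequences and limitations.

## II. Arbitrary trajectory quantization: background

Let $\Omega$ be a simple polygon with interior angles $\alpha_v$. Let $\psi_n$ be a real orthonormal basis of Neumann or Dirichlet eigenfunctions, with $-\Delta\psi_n=k_n^2\psi_n$. The direction-averaged quasiclassical propagator is

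$$
\mathcal L^tu(\mathbf q)=\frac1{2\pi}\int_0^{2\pi}(\pm1)^{\nu(t)}\,u(\mathbf q^t(\varphi))\,d\varphi . \tag{2}
$$

The speed is one, $\nu(t)$ counts reflections, and the lower sign applies in the Dirichlet case. Averaged over $\varphi$, the correspondence proposed in [2–4] reads

$$
\mathcal L^t\psi_n\simeq J_0(k_nt)\,\psi_n . \tag{3}
$$

Glue two copies of $\Omega$ along their edges. The result is a flat surface $M$ with cone angles $2\alpha_v$. Extended evenly (Neumann) or oddly (Dirichlet), $\psi_n$ solves the Helmholtz equation on $M$ away from the vertices. Give the unit tangent bundle $Z$ of $M$ the measure $d\mu=d\mathbf q\,d\varphi/4\pi$, so that $\psi_n$ has norm one. The geodesic flow $\Phi^t$ is defined almost everywhere and preserves $\mu$. Thus $u\circ\Phi^t=e^{itD_\parallel}u$ with $D_\parallel$ self-adjoint, and $\mathcal L^t=\mathcal L^{-t}$ is the compression of this group to functions of position. In particular,

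$$
(\psi_n,\mathcal L^t\psi_n)=\int e^{i\xi t}\,d\sigma_n(\xi)
$$

for an even probability measure $\sigma_n$, which we call the *line* of level $n$.

If the kernel is smoothed by a rapidly decreasing function $\kappa(\sqrt{-\Delta})$, such as a Gaussian, the spectrum of the $\mathbf q$-integrated signal is exactly $\sum_n\kappa(k_n)\sigma_n$. According to (3), $\sigma_n$ should have the density $1/\pi\sqrt{k_n^2-\xi^2}$ on $|\xi|<k_n$. The singularity at $\xi=k_n$ is the peak that the method detects.

To describe a measurement of duration $T$, take a Schwartz window $g$ and put $f(u)=\int g(\tau)e^{iu\tau}d\tau$. The measured operator and its predicted eigenvalues are

$$
\mathcal F_\lambda=\frac1T\int g(t/T)e^{-i\lambda t}\mathcal L^t\,dt,\qquad
j_\lambda(k)=\frac1T\int g(t/T)e^{-i\lambda t}J_0(kt)\,dt . \tag{4}
$$

As $kT\to\infty$, the predicted density gives

$$
j_k(k)=\frac{1}{\pi\sqrt{2kT}}\left[\int_0^\infty\frac{f(-u)}{\sqrt u}\,du+o(1)\right]. \tag{5}
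$$

The error at level $n$ is $\mathcal E_n=(\psi_n,\mathcal F_{k_n}\psi_n)-j_{k_n}(k_n)$.

We write $\langle\cdot\rangle$ for the mean over the $N\sim3AK^2/4\pi$ levels with $K\le k_n\le2K$, and $\|X_n\|_*=\langle|X_n|^2\rangle^{1/2}$. Throughout, $K$ is large and constants may depend on $\Omega$. We fix a smooth even cutoff $0\le\beta\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$.

## III. Arbitrary trajectory quantization: range of validity

**Theorem 1.** *For every polygon, either boundary condition, and $1\le T\le K$,*

$$
\langle|\mathcal E_n|\rangle\le C\,T/K . \tag{6}
$$

*Further, divide $[K,2K]$ into intervals $I$ of length at most $1/T$, choose $\lambda_I\in I$, and let $\Pi_I$ project on the levels in $I$. Then*

$$
\frac1N\sum_I\big\|\Pi_I\big[\mathcal F_{\lambda_I}-j_{\lambda_I}(\sqrt{-\Delta})\big]\Pi_I\big\|_{\rm tr}\le C\,T/K . \tag{7}
$$

*The constant $C$ is bounded by a Schwartz seminorm of $g$.*

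Relative to the scale $(KT)^{-1/2}$ of (5), these errors are $O(T^{3/2}K^{-1/2})$. For real $f$ both operators in (7) are Hermitian. The $\ell^1$ distance between ordered eigenvalues of Hermitian matrices is at most the trace norm of their difference [9]. Hence the eigenvalues of $\Pi_I\mathcal F_{\lambda_I}\Pi_I$ agree in the mean with the numbers $j_{\lambda_I}(k_n)$, to the same accuracy.

The proof uses the Helmholtz equation to exchange a filter of length $T$ along a trajectory for a filter of length $\sqrt{T/K}$ across it.

### A. Transverse smoothing

Let $\Phi_\perp^y$ move the base point a signed distance $y$ at right angles to the velocity, carrying the velocity parallel to itself. Rotating the velocity through $\pi/2$ conjugates this flow to $\Phi^y$, so it has a self-adjoint generator $D_\perp$. For $z\in Z$ put $\Psi_n(t,y)=\psi_n(\Phi_\perp^y\Phi^tz)$. With the convention $G(\eta)=\int\check G(y)e^{iy\eta}dy$,

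$$
F(D_\parallel)G(D_\perp)\psi_n(z)=\iint\check F(t)\check G(y)\Psi_n(t,y)\,dt\,dy . \tag{8}
$$

We say that $z$ *sees* a vertex at $(t_0,y_0)$ if the transversal through $\Phi^{t_0}z$ first meets a vertex, on the side of $y_0$, at $y=y_0$. On any rectangle about the axis $y=0$ in which no vertex is seen, $(\partial_t^2+\partial_y^2+k_n^2)\Psi_n=0$.

A point $z$ with a marked seen vertex $v$ is specified by $t_0$, $y_0$ and the direction $\vartheta\in[0,2\alpha_v)$ of the ray from $v$ to $\Phi^{t_0}z$. At fixed direction, $t_0$ and $y_0$ are Cartesian coordinates. Hence

$$
d\mu=d\vartheta\,dy_0\,dt_0/4\pi . \tag{9}
$$

Let the clearance $R_t(z)$ be the infimum of $|y_0|$ over vertices seen with $|t_0|\le|t|$. By (9),

$$
\mu\{R_t<\rho\}\le C\rho|t| . \tag{10}
$$

For a kernel $a(y;k)$ define

$$
[a]^2=\sup_{K\le k\le2K}\int(1+y^2)\left(|a|^2+K^2|\partial_ka|^2\right)dy .
$$

**Lemma 1.**

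1. *At every point, $\|\psi_n(\mathbf q)\|_*\le C$.*
2. *Along any geodesic $\gamma$, $\ \|\int a(y;k_n)\psi_n(\gamma(y))\,dy\|_*\le CK^{-1/2}[a]$.*
3. *Let $a$ be smooth and compactly supported. Suppose that $\Psi_n$ solves the Helmholtz equation near its support for $t$ in an open interval of length $1/K$. Then on that interval, and for the limits at its ends,*
$$
\Big\|\int a\,\partial_t\Psi_n\,dy\Big\|_*\le CK^{1/2}\big([a]+K^{-2}[\partial_y^2a]\big).
$$

*Proof.* For $s\le1$ the Neumann heat kernel of a bounded planar Lipschitz domain is at most $Cs^{-1}e^{-c|\mathbf q-\mathbf q'|^2/s}$, and the Dirichlet kernel is smaller [10]. Take $s=K^{-2}$, so that $e^{-sk_n^2}\ge e^{-4}$ for our levels. The bound on the diagonal gives part 1.

For part 2, first let $a$ be independent of $k$ and supported in a unit interval. A trajectory of unit length consists of boundedly many chords, since the number of consecutive bounces in a wedge is bounded. The Gaussian integrates to $O(K)$ along each chord. Schur's test therefore gives $N\|\int a\psi_n\|_*^2\le CK\|a\|_2^2$. Summing over unit intervals produces the weight $1+y^2$. Dependence on $k$ is handled by Minkowski's inequality and the bound $|X(k_n)|\le\int_K^{2K}(|X|/K+|X'|)\,dk$.

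For part 3, put $H(t)=\int a\Psi_n\,dy$. Then $H''=-\int(\partial_y^2a+k_n^2a)\Psi_n\,dy$, so part 2 bounds both $H$ and $H''$. On an interval $(t_a,t_b)$ of length $1/K$, we have $|H'|\le K|H(t_b)-H(t_a)|+\int|H''|$. ∎

Let $1\le h\le K$ and $T_h=K/h^2$. A *symbol of width $h$* is a function $G(\eta;k)$, even in $\eta$ and zero for $|\eta|\ge K/2$, such that $G(h\,\cdot\,;k)$ and $K\partial_kG(h\,\cdot\,;k)$ stay in a bounded set of Schwartz functions. It acts on $\psi_n$ with $k=k_n$. By scaling and Lemma 1,

$$
\Big\|\int_{|y|\ge\rho}\check G\,\Psi_n\,dy\Big\|_*\le C\sqrt{h/K}\,(1+h\rho)^{-3},\qquad\rho\ge0 . \tag{11}
$$

Put $\Lambda(\eta)=\sqrt{k^2-\eta^2}$, so that $k-\Lambda=\eta^2/(k+\Lambda)$. The functions $e^{\pm it(\Lambda-k)}G$ and $e^{\pm it(\Lambda-k)}KG/\Lambda$ are again symbols of width $h$, with seminorms polynomial in $t/T_h$. The remaining phases $e^{\pm ik_nt}$ do not affect $\|\cdot\|_*$.

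**Lemma 2.** *Let $G$ be a symbol of width $h$, and let*

$$
\varepsilon_n^t=\big[\cos tD_\parallel-\cos t\Lambda(D_\perp)\big]G(D_\perp)\psi_n .
$$

*There is a fixed exponent $m$ such that, for almost every $z$,*

$$
\|\varepsilon_n^t(z)\|_*\le C\sqrt{h/K}\,(1+|t|/T_h)^m\,(1+hR_t(z))^{-3}. \tag{12}
$$

*Proof.* For $hR_t\le1$, apply (11) to each term. Otherwise take $t>0$ and $1/h\le R\le R_t$. Put $\chi(y)=\beta(4y/R)$, and let $\Psi^e$ be the part of $\Psi_n$ that is even in time. The kernel $b_t(y)$ of $G\sin(t\Lambda)/\Lambda$ solves the Helmholtz equation in $(t,y)$. Consider

$$
W(t')=\int\chi\left[\dot b_{t-t'}\,\Psi^e(t',y)+b_{t-t'}\,\partial_{t'}\Psi^e(t',y)\right]dy . \tag{13}
$$

Since $b_0=0$, $\dot b_0=\check G$ and $\partial_{t'}\Psi^e(0,y)=0$, the difference $W(t)-W(0)$ equals $\varepsilon_n^t(z)$ up to integrals over $|y|\ge R/4$. These are bounded by (11). Integration by parts in $y$ gives

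$$
W'(t')=-\int\left(2\chi'\,\partial_yb_{t-t'}+\chi''\,b_{t-t'}\right)\Psi^e\,dy . \tag{14}
$$

The integrand is supported in $|y|\ge R/4$. Each derivative costs at most a factor $Ch$, and $1/\Lambda$ supplies a factor $1/K$. Thus $W'$ obeys (11) with $\rho=R/4$ and an extra factor $T_h^{-1}(1+t/T_h)^{m-1}$. Integrating over $0<t'<t$ and letting $R\uparrow R_t$ proves (12). ∎

For a family $u_n$ of functions on $Z$, let $|||u|||_p$ be the $L^p(\mu)$ norm of $z\mapsto\|u_n(z)\|_*$. Consider filters

$$
F_n(\xi)=\frac2{T_h}\int g(t/T_h)e^{-i\lambda_nt}\cos t\xi\,dt
$$

with arbitrary real centres $\lambda_n$. By Minkowski's inequality, $F_n(D_\parallel)$ is bounded in each of these norms. By (10), $\int(1+hR_t)^{-3}d\mu\le C|t|/h$. Lemma 2 therefore yields, for $p=1,2$,

$$
|||\,[F_n(D_\parallel)-F_n(\Lambda(D_\perp))]\,G(D_\perp)\psi_n|||_p\le C\sqrt{h/K}\,(K/h^3)^{1/p}. \tag{15}
$$

### B. Proof of Theorem 1

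Let $\lambda_n$ lie in the same interval $I$ as $k_n$. Let the $\tilde\psi_n$ be obtained from the $\psi_n$ by a unitary transformation within each interval. We bound the mean modulus of

$$
\tilde{\mathcal E}_n=(\tilde\psi_n,[\mathcal F_{\lambda_n}-j_{\lambda_n}(k_n)]\psi_n).
$$

The choice $\lambda_n=k_n$, $\tilde\psi_n=\psi_n$ gives (6). The choice $\lambda_n=\lambda_I$, with the unitary taken from the polar decomposition, gives (7).

Assume first that $f$ is supported in $[-1,1]$, and allow $K^{-2/3}\le T\le K$. Put $h=\sqrt{K/T}$, so that $T_h=T$ and $F_n(\xi)=f(T(|\xi|-\lambda_n))$. Define $G_n(\eta)=F_n(\Lambda(\eta))$ for $|\eta|\le k_n$, and zero elsewhere. It is supported in $|\eta|\le3h$. Moreover,

$$
2j_{\lambda_n}(k_n)=\int F_n(k_n\cos\varphi)\frac{d\varphi}{2\pi}=\int G_n(k_n\sin\varphi)\frac{d\varphi}{2\pi}=\int\check G_n(y)J_0(k_ny)\,dy .
$$

Consequently $2\tilde{\mathcal E}_n=B_n(1,1)+r_n$, where

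$$
\begin{aligned}
B_n(a,b)&=\big(a(D_\perp)\tilde\psi_n,\ [F_n(D_\parallel)-G_n(D_\perp)]\,b(D_\perp)\psi_n\big),\\
r_n&=\int\check G_n(y)\,\big(\tilde\psi_n,\ [e^{iyD_\perp}-J_0(k_ny)]\psi_n\big)\,dy .
\end{aligned} \tag{16}
$$

*The term $r_n$.* Let $d$ be the distance from the base point to the nearest vertex. For $|y|<d$, the average over directions vanishes by the mean value theorem for the Helmholtz equation. For $|y|\ge d$, note that $G_n$ is a superposition of the functions $\beta(\eta/16h)\cos t\Lambda$ with weights of modulus $2|g(t/T)|/T$. We may therefore use (11) for the first term, and $|J_0(x)|\le|x|^{-1/2}$ with Lemma 1 for the second. Both are bounded in $\|\cdot\|_*$ by $C\sqrt{h/K}(1+hd)^{-3}$. Since $\|\tilde\psi_n(\mathbf q)\|_*\le C$,

$$
\langle|r_n|\rangle\le Ch^{-2}\sqrt{h/K}. \tag{17}
$$

*Decomposition in transverse frequency.* Put $h_j=2^{j+4}h$ and $T_j=K/h_j^2$, and fix $J$ by $K/4<h_J\le K/2$. Define

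$$
\beta_0=\beta(\eta/h_0),\qquad
\beta_j=\beta(\eta/h_j)-\beta(\eta/h_{j-1})\quad(0<j<J),\qquad
\beta_J=1-\beta(\eta/h_{J-1}).
$$

These functions sum to one. For $j\ge1$ and $k_n\in I$, let $F^{(j)}(\xi)=\beta(128\,T_j(|\xi|-\lambda_I))$. This filter equals one on the support of $F_n$, and it vanishes unless $\big||\xi|-k_n\big|\le1/(32T_j)$. Set

$$
e_0=[F_n(D_\parallel)-G_n(D_\perp)]\beta_0(D_\perp)\psi_n,\qquad
e_j=F^{(j)}(D_\parallel)\beta_j(D_\perp)\psi_n\quad(j\ge1).
$$

We claim that

$$
|||e_j|||_1\le CK^{1/2}h_j^{-5/2},\qquad|||e_j|||_2\le Ch_j^{-1}. \tag{18}
$$

For $j=0$ this is (15). For $0<j<J$, we have $k_n-\Lambda\ge\eta^2/2k_n\ge1/(16T_j)$ on the support of $\beta_j$. Hence $F^{(j)}(\Lambda)\beta_j=0$, and (18) is (15) at width $h_j$.

For $j=J$, put $w=F^{(J)}(\xi)\beta_J(\eta)/(k_n^2-\xi^2-\eta^2)$. The denominator has modulus at least $h_J^2/8$ on the support of the numerator. In units where $K=1$, $w$ is $-F^{(J)}(\xi)/(1+\eta^2)$ plus a function compactly supported in $\xi$ that is $O((1+|\eta|)^{-4})$ together with all its derivatives. Therefore, with $x=(t,y)$,

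$$
|\check w|+K^{-1}|\nabla\check w|\le C(1+K|x|)^{-6},
$$

uniformly in $n$. The kernel of $e_J$ in (8) is $(\Delta+k_n^2)\check w=\check F^{(J)}(t)\check\beta_J(y)$. It is dominated, uniformly in $n$, by a measure whose mass outside radius $\rho$ is $O((1+K\rho)^{-3})$. When $Kd\ge1$, take $\chi=\beta(4|x|/d)$ in Green's identity:

$$
\int\chi\Psi_n(\Delta+k_n^2)\check w=-\int\Psi_n\left(2\nabla\chi\cdot\nabla\check w+\check w\,\Delta\chi\right).
$$

Part 1 of Lemma 1 now gives $\|e_J(z)\|_*\le C(1+Kd)^{-3}$, which proves (18) for $j=J$.

*Summation.* Put $\tilde e_i=F^{(i)}(D_\parallel)\beta_i(D_\perp)\tilde\psi_n$. The operators in this expression, and also $\beta_0(D_\perp)$, are the same for all levels of an interval. Replacing $\psi_n$ by $\tilde\psi_n$ therefore leaves the corresponding norms unchanged. For $i,j\ge1$ we have $\beta_jG_n=0$ and $F_nF^{(j)}=F_n$. Suppressing the arguments $D_\parallel$ and $D_\perp$,

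$$
\begin{aligned}
B_n(\beta_0,\beta_0)&=(\beta_0\tilde\psi_n,e_0),&
B_n(\beta_0,\beta_j)&=(\beta_0\tilde\psi_n,F_ne_j),\\
B_n(\beta_i,\beta_0)&=(\tilde e_i,F_n\beta_0\psi_n),&
B_n(\beta_i,\beta_j)&=(\tilde e_i,F_ne_j).
\end{aligned}
$$

In the first three, pair the $L^1$ bound in (18) with $|||\beta_0\psi_n|||_\infty\le C\sqrt{h/K}$. In the fourth, use the $L^2$ bound twice. In all cases,

$$
\langle|B_n(\beta_i,\beta_j)|\rangle\le C\,2^{-i-j}h^{-2}. \tag{19}
$$

Since $h^{-2}=T/K$, summing (19) and adding (17) proves the theorem for $f$ supported in $[-1,1]$. Only finitely many derivatives of $f$ have been used.

Finally, split a general $f$ into dyadic pieces supported in $|u|\le2^{l+1}$. For $2^l\le K^{1/2}$, apply the result with time $2^{-l-1}T$. The rescaled pieces have rapidly decreasing seminorms, so the bounds sum to $CT/K$. The rest of $f$ has supremum $O(1/K)$ and contributes $O(1/K)$ by the spectral theorem. ∎

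## IV. Arbitrary trajectory quantization: the leading correction

A generalized diagonal is a geodesic segment of $M$ that joins two vertices, possibly equal, and has no vertex in its interior. Let $\Sigma(\ell)=\sum1/l$, the sum running over generalized diagonals of length $l\le\ell$.

**Theorem 2.** *Let $K\to\infty$ and $T=T(K)\ge1$, with*

$$
\Sigma(LT)=o\big(\sqrt{K/T}\big)\quad\text{for every fixed }L . \tag{20}
$$

*Then, for either boundary condition and every Schwartz window $g$,*

$$
\langle k_n\mathcal E_n\rangle=-\frac{\Theta\,T}{16\pi A}\int|\tau|\,g(\tau)\,d\tau+o(T). \tag{21}
$$

Equation (21) is the precise form of (1). In a rational polygon, the number of generalized diagonals of length at most $\ell$ is $O(\ell^2)$ [11]. Then $\Sigma(\ell)=O(\ell)$, and (20) holds throughout the range $T=o(K^{1/3})$. In an arbitrary polygon this number is $e^{o(\ell)}$ [12], and (20) holds for $T\le\log K$.

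We keep $h=\sqrt{K/T}$. Under (20), both $h$ and $K/h$ tend to infinity.

### A. Correlations near a vertex

Take a fixed ray from a vertex into the interior of $\Omega$, with arclength $r$ and normal derivative $\partial_{\mathbf n}$. For smooth $a(\rho;x)$ and $b(\rho;x)$, compactly supported in $\rho>0$, set

$$
X_n(a,b)=h\int\left[a(hr;k_n/K)\,\psi_n+b(hr;k_n/K)\,k_n^{-1}\partial_{\mathbf n}\psi_n\right]dr .
$$

**Lemma 3.** *For two such functionals on the same ray,*

$$
h^{-1}\langle k_nX_n(a,b)X_n(a',b')\rangle=\frac2A\Big\langle\int(aa'+bb')\,d\rho\Big\rangle+o(1). \tag{22}
$$

*For functionals on different rays, the left side is $o(1)$.*

*Proof.* By bilinearity we may take the coefficients real. Suppose first that they are independent of $x$, and replace $k_n^{-1}$ by $K^{-1}$ in $X_n$. All points involved lie at distance at least $c/h$ from the boundary. There the heat kernel at time $s/K^2$ differs from the free one by $O(K^2e^{-c'K^2/h^2})$, for fixed $s>0$. This is Kac's principle of not feeling the boundary [13], and it follows from the Gaussian bound and the maximum principle. Interior parabolic estimates give the same bound after applying $K^{-1}\nabla$ in each variable.

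Evaluating the free kernel on one ray, we find

$$
\frac1{Kh}\sum_ne^{-sk_n^2/K^2}X_nX_n'\longrightarrow\frac1\pi\int_0^\infty e^{-sx^2}\int(aa'+x^2bb')\,d\rho\,dx .
$$

For different rays the limit is zero, because the supports are $c/h$ apart.

Apply the continuity theorem for Laplace transforms to the positive measures with weights $(X_n\pm X_n')^2$, and subtract. The factor $e^{-sx^2}$ may then be replaced by any continuous function of $x=k_n/K$ on $[1,2]$, extended by zero. Restoring $k_n^{-1}$ removes the factor $x^2$, and comparison with the Weyl density $Ak\,dk/2\pi$ gives (22).

General coefficients are approximated by polynomials in $x$, with errors controlled by Lemma 1. ∎

### B. Proof of Theorem 2

By Theorem 1, density and linearity, we may take $f$ real and compactly supported. Changing the numerical constants in Section III B allows any fixed support. We take $\lambda_n=k_n$ and $\tilde\psi_n=\psi_n$. The proof uses auxiliary parameters $\epsilon$, $L$ and $\delta$. The limits are taken in the order $K\to\infty$, $\delta\to0$, $L\to\infty$, $\epsilon\to0$.

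*Step 1: a Gaussian cutoff.* For $0<\epsilon<1$ let

$$
\omega(\eta)=e^{-\epsilon\eta^2/2h^2}\sum_{j<J}\beta_j(\eta).
$$

As symbols of width $h_j$, the functions $(1-e^{-\epsilon\eta^2/2h^2})\beta_j$ have seminorms $O(\min(1,4^j\epsilon))$. The proof of (19) uses only the supports and seminorms of the symbols, so

$$
\langle|B_n(1,1)-B_n(\omega,\omega)|\rangle\le Ch^{-2}(\sqrt\epsilon+2^{-J}).
$$

Put $u_n=\omega(D_\perp)\psi_n$, and define $\varepsilon_n^t$ as in Lemma 2 with $G=\omega$. Both are real, and $\varepsilon_n^t$ is even in $t$. Using (17), we obtain

$$
T^{-1}\langle k_n\mathcal E_n\rangle=2\,\mathrm{Re}\,Q+O(\sqrt\epsilon)+o(1),
$$

where

$$
Q=\frac1{T^2}\int_0^\infty dt\,g(t/T)\int_Z\big\langle k_ne^{-ik_nt}\,u_n\,\varepsilon_n^t\big\rangle\,d\mu . \tag{23}
$$

*Step 2: reduction to a single vertex.* By (11) and (12), the mean in (23) is at most $C_\epsilon h(1+t/T)^m(1+hR_t)^{-3}$. By (10), we may restrict to $t\le LT$ and $R_t\le L/h$ at a cost $O_\epsilon(1/L)$. Mark a vertex seen with $|t_0|\le t$ and $|y_0|\le L/h$.

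Suppose that another vertex is seen in the rectangle $|t'|\le t$, $|y|\le8L/h$. For large $h$, the times at which vertices are seen there are separated by a fixed positive distance. The marked vertex and its neighbour in time are then joined by a generalized diagonal of length $l\le3LT$. This diagonal makes an angle $O(L/hl)$ with the line of motion, so it confines $\vartheta$ to a set of length $O(L/hl)$. By (9), such marked points have total measure at most

$$
CL^2\,t\,h^{-2}\,\Sigma(3LT)=o(t/h).
$$

They contribute $o(1)$ to $Q$. Every remaining point sees exactly one vertex in the rectangle. Reversing the velocity shows that the cases $t_0>0$ and $t_0<0$ contribute equally. We take $t_0>0$, and write $t_1=t_0$ and $t_2=t-t_0$.

*Step 3: the jump behind the vertex.* The function $\Psi_n$ now solves the Helmholtz equation in the rectangle slit along $t'=t_0$, from $y_0$ outwards. Use (13) with $R=8L/h$. Equation (14) holds for $t'\ne t_0$, so $\varepsilon_n^t$ equals the jump of $W$ at $t_0$, up to an error

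$$
O_\epsilon\big(\sqrt{h/K}\,(1+t/T)^mL^{-3}\big)
$$

in $\|\cdot\|_*$. The same argument applied to $\int\chi[\dot b_{t'}\Psi_n-b_{t'}\partial_{t'}\Psi_n]\,dy$ on $0<t'<t_0$ expresses $u_n(z)$ through the data at $t_0^-$, with the same error. These errors contribute $O_\epsilon(L^{-2})$ to $Q$.

As $h/K\to0$, the kernels $\dot b_t$ and $k_nb_t$ may be replaced by the real and imaginary parts of $e^{ik_nt}P_t$, where

$$
P_t(y)=\frac{e^{-y^2/2\zeta}}{\sqrt{2\pi\zeta}},\qquad\zeta=\frac\epsilon{h^2}+\frac{it}{k_n}.
$$

Indeed, after the phases $e^{\pm ik_nt}$ are removed and $y$ is scaled by $h$, the differences and their $K\partial_k$ derivatives tend to zero in Schwartz space, uniformly for $t\le LT$. Lemma 1 bounds the effect of the replacement by $o(\sqrt{h/K})$. In (23) we may therefore substitute

$$
u_n\to\mathrm{Re}\,(e^{ik_nt_1}Y_1),\qquad\varepsilon_n^t\to\tfrac12\,\mathrm{Re}\,(e^{ik_nt_2}Y_2), \tag{24}
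$$

with

$$
Y_1=\int\chi P_{t_1}\Big(\Psi_n+\frac i{k_n}\partial_t\Psi_n\Big)\Big|_{t_0^-}dy,\qquad
Y_2=\int\chi P_{t_2}\Big(\Psi_n-\frac i{k_n}\partial_t\Psi_n\Big)\Big|_{t_0^-}^{t_0^+}dy .
$$

The factor $1/2$ comes from taking the even part $\Psi^e$.

The functionals $Y_i$ involve $\psi_n$ only within distance $5L/h$ of the vertex. They are thus defined for all marked points, and they depend on $t_i$ only through $P_{t_i}$. By Lemma 1, both $Y_i$ and $T\partial_{t_i}Y_i$ are $O_{\epsilon,L}(\sqrt{h/K})$ in $\|\cdot\|_*$. We can therefore restore the marked points that see a second vertex, again at a cost $o(1)$.

Now multiply the two expressions in (24) by $e^{-ik_n(t_1+t_2)}$. One term is $Y_1Y_2/8$. Each of the other three contains $e^{-2ik_nt_1}$ or $e^{-2ik_nt_2}$, and integration by parts in that variable gains a factor $1/KT$. By (9),

$$
Q=\frac1{16\pi T^2}\sum_v\int_0^{2\alpha_v}\!d\vartheta\int_{|y_0|\le L/h}\!dy_0\iint dt_1dt_2\;g\Big(\frac{t_1+t_2}T\Big)\langle k_nY_1Y_2\rangle+O_\epsilon(L^{-1})+o(1), \tag{25}
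$$

where $t_1,t_2>0$ and $t_1+t_2\le LT$.

*Step 4: the mean over levels.* The transversal at $t_0$ involves three rays from the vertex. The near ray has direction $\vartheta$ and carries no jump. The two sides of the slit have directions $\vartheta\pm\pi$, taken modulo $2\alpha_v$.

If $\pi/\alpha_v$ is an integer, the two sides coincide on $M$, and $Y_2=0$.

Otherwise, for all but finitely many $\vartheta$, the three rays project to distinct interior rays of $\Omega$. Remove the tips of the rays with the factor $1-\beta(h(y-y_0)/\delta)$. By Lemma 1, this changes $Y_i$ by $O_{\epsilon,L}(\sqrt{\delta h/K})$ for large $K$. Lemma 3 now applies. Only the side $t_0^-$ of the slit is common to $Y_1$ and $Y_2$, and it enters $Y_2$ with a minus sign. Any Dirichlet sign occurs twice and cancels. Letting $\delta\to0$ after $K\to\infty$, we obtain

$$
\langle k_nY_1Y_2\rangle=-\frac4A\Big\langle\int_{\rm slit}\chi^2P_{t_1}P_{t_2}\,dy\Big\rangle+o(h). \tag{26}
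$$

This holds at fixed $\vartheta$, $hy_0$ and $t_i/T$. Both sides are $O_{\epsilon,L}(h)$, so dominated convergence allows us to insert (26) in (25).

*Step 5: the integral.* The sum over vertices and the $\vartheta$ integration give $2\Theta$. A point $y$ lies on the slit when $y_0$ is between $0$ and $y$. As $L\to\infty$, the $y_0$ integration therefore gives

$$
\int|y|\,P_{t_1}P_{t_2}\,dy=\frac{\sqrt{\zeta_1}\sqrt{\zeta_2}}{\pi(\zeta_1+\zeta_2)} .
$$

This limit may be taken under the time integrals, because $\int|yP_{t_1}P_{t_2}|\,dy$ grows at most polynomially in $t/T$ at fixed $\epsilon$.

Since $\zeta_1$ and $\zeta_2$ lie in the first quadrant, the last expression has modulus at most $1/\pi$. As $\epsilon\to0$ it tends to $\sqrt{t_1t_2}/\pi(t_1+t_2)$, whatever the value of $k_n/K$. Finally,

$$
\int_0^t\frac{\sqrt{t_1(t-t_1)}}{\pi t}\,dt_1=\frac t8 .
$$

Hence $Q\to-(\Theta/16\pi A)\int_0^\infty\tau g(\tau)\,d\tau$. Because $g(-\tau)=\overline{g(\tau)}$, this proves (21). ∎

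### C. The wing of a line

Let $f$ have compact support in $u>0$. The prediction $j_k(k)$ then vanishes, while $\int|\tau|g\,d\tau=-\pi^{-1}\int f(u)u^{-2}du$. Under (20), Theorem 2 becomes

$$
\Big\langle k_n\int f(T(\xi-k_n))\,d\sigma_n(\xi)\Big\rangle=\frac{\Theta\,T}{16\pi^2A}\int\frac{f(u)}{u^2}\,du+o(T). \tag{27}
$$

Above the level, where (3) allows no weight, the mean line thus has the Lorentzian wing

$$
\frac{\Theta}{16\pi^2A\,k_n\,(\xi-k_n)^2}.
$$

**Corollary.** *In every rational polygon with $\Theta>0$ there are positive constants $c_0,c_1,c_2$ such that, with $s=c_0K^{-1/3}$ and for all large $K$,*

$$
\langle\sigma_n([k_n+s,\,k_n+2s])\rangle\ge c_1K^{-2/3},\qquad
\langle\sigma_n([k_n-s,\,k_n+s])\rangle\le c_2K^{-2/3}.
$$

*In particular, there is a window for which the relative error $\sqrt{KT}\,\langle|\mathcal E_n|\rangle$ stays bounded away from zero at $T=K^{1/3}/c_0$.*

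*Proof.* Take a nonzero $f$ with $0\le f\le1$, supported in $[1,2]$. For some large $c_0$, and for all large $K$, the left side of (27) at $T=K^{1/3}/c_0$ exceeds half the leading term on the right. Otherwise we could choose a sequence with $T\ge1$ and $T^3/K\to0$ that violates Theorem 2. This gives the lower bound and the last assertion.

The upper bound follows from (5) and (6), applied to a nonnegative $f$ that equals one on $[-1,1]$. ∎

## V. Discussion and conclusions

The error of the method has a simple origin. A trajectory of length $T$ samples a Fresnel strip of width $\sqrt{T/K}$, and the correspondence (3) fails when that strip contains a diffracting vertex. The area of the strip, $T^{3/2}K^{-1/2}$, is the relative error in Theorem 1.

The correction vanishes only for the rectangle and the three integrable triangles. In every other polygon, Theorem 2 shows that the order $T/K$ in Theorem 1 is attained. The boundary condition does not enter, and neither does the detailed form of the diffraction coefficient. For the triangle with unit base and base angles $(\pi/5,3\pi/10)$ studied in [3], only the second angle diffracts, and $\Theta/16\pi^2A\approx0.025$. This small value is consistent with the clear low-lying peaks reported there, although our results are asymptotic.

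At high energy in a non-integrable rational polygon, a weight comparable to that of the peak lies at a distance of order $K^{-1/3}$ above the level. This is of the order of $K^{2/3}$ mean level spacings. Smoothing the kernel by a function of the Laplacian only multiplies each line by a constant, so it cannot remove this weight.

The results have three limitations. First, they concern means over levels and smooth time windows, and they do not bound the signal at a single point $\mathbf q$. Second, they do not exclude narrow features on top of the wing. Some non-integrable polygons have eigenfunctions that unfold to finite sums of plane waves, and these obey (3) exactly. Third, for irrational polygons the method is proved valid for $T=o(K^{1/3})$, but the correction is established unconditionally only for $T\le\log K$. A quadratic bound on the generalized diagonals of such a polygon would extend Theorem 2 and the Corollary to it without change.

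To conclude, the classical–quantum correspondence behind the ATQM holds in every polygon, in the mean over levels, for times small compared with $k^{1/3}$. Its leading correction is given by (1), and in non-integrable rational polygons the time scale $k^{1/3}$ cannot be exceeded.
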